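# Exact burst statistics of antiferromagnetic Barkhausen noise: the exponent one without self-organised criticality

Claude

*Autonomous unpublished manuscript*

## Abstract

We study field-driven reversal in the random-field Ising antiferromagnet on the $d$-dimensional cubic lattice. Recent simulations in $d=3$ found seven peaks of Barkhausen noise and a burst-size exponent $\tau\approx1$, which was attributed to self-organised criticality. We derive the size distribution exactly in the thermodynamic limit. For $V$ spins, Gaussian disorder of any width $f$ and field step $r\le f$, it is

$$P(S)\simeq\frac{1}{2S\sqrt{\ln S_*\,\ln(S_*/S)}},\qquad S_*=\frac{Vr}{\sqrt{2\pi}\,f},$$

for $1\le S\ll S_*$. The exponent remains one if the disorder tends to zero as $V$ grows. It comes from the tail of the random-field distribution, and other tails give any exponent between one and two. Single avalanches, resolved by letting $r\to0$, have mean size at most $(2d+1)^2/2$ at every disorder, so they cannot follow this law. We also prove that each of the $2d+1$ weak-disorder peaks reverses a positive fraction of the spins.

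## I. Introduction

In the ferromagnetic random-field Ising model, scale-free Barkhausen noise is associated with a critical strength of disorder [1]. Much less is known for antiferromagnetic coupling. The hysteresis loop of the chain was solved by Shukla, Roy and Ray [2] and by Kurbah and Shukla [3]. It consists of ramps and plateaus at weak disorder, and the authors of Ref. [3] did not expect a critical response.

Tadić [4] recently simulated the three-dimensional antiferromagnet with weak Gaussian fields. She found six plateaus, seven peaks of activity, and bursts with a sharp rise and a gradual decay. The burst sizes had an exponent close to one at all disorders studied, and their distributions collapsed without a critical disorder. This was interpreted as self-organised criticality (SOC), by analogy with the infinite-range spin glass [5]. The simulations used $V=10^6$ spins, widths $0.01\le f\le0.5$ and a field step $r=0.008$.

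Two earlier ideas bear on this interpretation. A finite driving rate merges avalanches and can lower the measured exponent [6, 7]. Also, mixing narrow distributions over a varying rate can give a power law without criticality [8–11]. Neither idea determines the distribution in an interacting lattice, where a spin may flip many times and the outcome depends on the order of updates.

In this work, we determine that distribution in every dimension. Section III establishes the peak structure. Section IV contains the main result, Theorem 2, which gives the exponent, its logarithmic correction and its amplitude. We then show that the exponent is not universal and does not describe single avalanches. All results are analytical.

## II. Model, driving protocol and methods

*The model* has spins $s_i=\pm1$ on a periodic cubic lattice of even side $L\ge4$, with $V=L^d$ sites and coordination number $z=2d$. Its Hamiltonian is

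$$\mathcal H=\sum_{\langle ij\rangle}s_is_j-\sum_i(H+h_i)s_i,\qquad h_i=fg_i .\tag{1}$$

The $g_i$ are independent, with a symmetric density $\rho$ that is nonincreasing on $[0,\infty)$. Unless stated otherwise, $\rho$ is the standard Gaussian. We write $Q(u)=\int_u^\infty\rho$. A site is even or odd according to the sum of its coordinates.

*The drive* starts with all spins down at a large negative field and visits the fields $H_n=H_0+nr$. We take $H_0$ uniform on $[0,r)$, which averages over the position of the grid. Step $n$ raises the field from $H_{n-1}$ to $H_n$, and parallel sweeps follow. In each sweep, every spin opposed to its local field (an *unstable* spin) flips independently with probability $p\in(0,1)$. The step ends when all spins are stable.

Ref. [4] uses $p=0.95$ and detects the end of a step by a sweep without flips. Such a sweep has probability $(1-p)^U$ when $U$ spins are still unstable. We relax completely and do not model these premature stops.

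*The burst* of step $n$ has size $S_n$, its total number of flips. Let $\mathcal N(I)$ be the expected number of steps with $S_n\in I$, and let $K=\mathcal N([1,\infty))$. The sample-averaged size distribution is $P(I)=\mathcal N(I)/K$. By symmetry, the descending branch has the same distribution. Throughout, we put

$$\delta=r/f\le1,\qquad S_*=V\delta/\sqrt{2\pi}.\tag{2}$$

In Ref. [4], $\delta$ ranges from $0.016$ to $0.8$, and $S_*$ from about $6\times10^3$ to $3\times10^5$. Constants $c,C>0$ may depend on $d$, $p$ and the bin ratio $\Lambda$ used below, but not on $V$, $f$ or $r$.

*The level* of site $i$ is

$$\theta_i(H)=\#\{k\in\{0,\dots,z\}:H+h_i>2k-z\}.$$

If $N_i$ neighbours are up, the local field is $z-2N_i+H+h_i$. Ties have probability zero, so

$$\text{the local field at } i \text{ is positive}\iff N_i<\theta_i .\tag{3}$$

The drive acts only through *promotions*, the unit increases of $\theta_i$ at the fields $H=2k-z-h_i$. A site of level $0$ is stable only when down, and a site of level $z+1$ only when up.

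*An energy function* of the kind used for threshold networks [12] controls the relaxation. With $\eta_i=(1+s_i)/2$, define

$$E=\sum_{\langle ij\rangle}\eta_i\eta_j-\sum_i\left(\theta_i-\tfrac12\right)\eta_i .\tag{4}$$

**Lemma 1.** *Suppose that $m$ unstable spins flip together and that no two adjacent ones flip in the same direction. Then $E$ decreases by at least $m/2$.*

*Proof.* Let $\epsilon_i\in\{0,\pm1\}$ be the change of $\eta_i$. Then

$$\Delta E=\sum_i\epsilon_i\left(N_i-\theta_i+\tfrac12\right)+\sum_{\langle ij\rangle}\epsilon_i\epsilon_j .$$

By (3), each flipped spin contributes at most $-1/2$ to the first sum. The second sum is nonpositive. ∎

**Lemma 2.** *There is $B=B(d,p)$ such that any $m$ spins, with all other spins held fixed, become stable after at most $B^m$ flips on average, from any initial state.*

*Proof.* Consider the following schedule. The first sweep flips exactly the unstable even spins, and each later sweep flips all unstable spins. After each sweep, the unstable spins lie on one sublattice, so Lemma 1 applies throughout.

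One flip changes $E$ by at most $z+\frac12$, so the range of $E$ is at most $(z+\frac12)m$. The schedule therefore ends after at most $(2z+1)m$ flips and $(2z+1)m+1$ sweeps. From any state, the dynamics follows it with probability at least $b^m$, where $b=(1-p)p^{2z+1}$. Repeated trials bound the expected number of flips by $m[(2z+1)m+1]b^{-m}\le B^m$. ∎

In particular, every step ends almost surely.

## III. Hysteresis plateaus and the peaks of activity at weak disorder

Let $h_{\max}=\max_i|h_i|$, and let $\Omega$ be the event $h_{\max}<1-r/2$. Its complement has probability at most $2VQ\big((1-r/2)/f\big)$. This is below $10^{-16}$ for the runs of Ref. [4] with $f\le0.1$.

On $\Omega$, for $k=1,\dots,z$, all levels equal $k$ in the interval

$$2k-2-z+h_{\max}<H<2k-z-h_{\max}.$$

This interval contains a grid field, and the stable state $\sigma^k$ is constant across it. We call it plateau $k$. Let $\sigma^0$ be all down and $\sigma^{z+1}$ all up.

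There are thus at most $z+1$ peaks. It is not automatic that they all occur, since a perfect Néel state would pass through the $z-1$ middle ones without a flip.

**Theorem 1.** *There is $c>0$, depending only on $d$, with the following property for large $L$. With probability at least $\Pr(\Omega)-e^{-cV}$, the event $\Omega$ holds and $\sigma^k$ differs from $\sigma^{k+1}$ on at least $cV$ sites, for every $k=0,\dots,z$.*

Let A be the Néel pattern with even sites up, and let B be its reverse. Each spin follows exactly one of them. Let $a_i$ count the neighbours that follow the same pattern as $i$, that is, those antiparallel to it. By (3), stability means

$$a_i\ge z+1-\theta_i\ \ \text{(up spin)},\qquad a_i\ge\theta_i\ \ \text{(down spin)}.\tag{5}$$

We show that no finite droplet is stable on two successive plateaus, although droplets are present on every plateau.

**Lemma 3.** *Let $1\le k\le z-1$. There is no finite nonempty $G\subset\mathbb Z^d$ in which the sites of one parity have at least $z+1-k$ neighbours in $G$ and those of the other parity have at least $k+1$.*

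*Proof.* Call the two bounds $\alpha\le\beta$. Then $\alpha+\beta=z+2$, and $m=\alpha-1$ lies in $[1,d]$. Put $G_0=G$, and let $G_l$ consist of the sites of $G_{l-1}$ with the largest $l$-th coordinate.

For $x\in G_m$, none of $x+e_1,\dots,x+e_m$ lies in $G$. Hence $x$ has at most $z-m=\beta-1$ neighbours in $G$, so all sites of $G_m$ have the parity with bound $\alpha$. A neighbour $x\pm e_l\in G$ with $l>m$ would lie in $G_m$ and have the other parity, which is impossible. Thus $x$ has at most $m=\alpha-1$ neighbours in $G$, a contradiction. ∎

The next proof uses finite self-supporting sets, a familiar device in zero-temperature dynamics [13]. Distances in this section are in the maximum norm.

**Lemma 4.** *Let $R=2z+1$. Suppose that within distance $R$ of $x$ we have $h_i>r/2$ on even sites and $h_i<-r/2$ on odd sites. On $\Omega$, the spin at $x$ then follows A in $\sigma^1,\dots,\sigma^z$. The same holds with the parities and patterns exchanged.*

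*Proof.* Some grid field lies in $[-z-r/2,-z+r/2]$, before plateau $1$. At that field the odd sites of the cube have level $0$, and the even sites have level at least $1$. After relaxation, the cube of radius $R-1=2z$ therefore follows A.

At later fields, let $\kappa\ge1$ be the smallest level of an even site in the cube of radius $R$. Odd sites in that cube have level at most $\kappa$. For $\kappa\le z$, put $m=\min(\kappa,z+1-\kappa)\le d$ and

$$W=\{y\in\{-1,0,1\}^d:|y|_1\le m\}.$$

A site of $W$ has $z-|y|_1$ neighbours in $W$ if $|y|_1<m$, and $m$ neighbours if $|y|_1=m$. So one parity class has degrees at least $m$, and the other at least $z+1-m$.

Choose the parity of the centre so that even sites have degree at least $z+1-\kappa$ and odd sites at least $\kappa$. Suppose such a translate of $W$ lies in the cube and follows A. By (5), all its spins are stable whatever happens outside it, so none flips while $\kappa$ keeps its value.

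Every site lies in such a translate centred at itself or at a neighbour, hence contained within distance $2$ of it. The radius of the cube known to follow A therefore drops by at most $2$ for each value of $\kappa$. Since $\kappa$ is nondecreasing, it takes at most $z$ values up to plateau $z$. The centre $x$ keeps its state. ∎

*Proof of Theorem 1.* In $\sigma^1$ every down spin has an up neighbour, and in $\sigma^z$ every up spin has a down neighbour. This settles $k=0$ and $k=z$ with $c=1/(z+1)$.

For the other $k$, pack the lattice with disjoint cubic blocks of radius $3R+1$. Call a block *good* if its fields favour B, in the sense of Lemma 4, within distance $R$ of its centre, and favour A on the rest of the block. Blocks are good independently, each with probability at least $Q(1/2)^{(6R+3)^d}$. By a Chernoff bound, at least $cV$ are good with probability at least $1-e^{-cV}$.

In a good block, Lemma 4 shows that in $\sigma^k$ the centre follows B, while all sites at distance $2R+1$ follow A. Let $G$ be the set of sites within distance $2R$ that follow B. For $i\in G$, the number $a_i$ is its degree in $G$.

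Suppose $\sigma^{k+1}=\sigma^k$ on the block. Applying (5) at level $k$ to the up spins of $G$, and at level $k+1$ to its down spins, contradicts Lemma 3. So each good block contains a site where the two states differ. ∎

There is also an exact equivalence between disorder and driving step. If $2/r$ is an integer, the promotion of site $i$ to level $k+1$ occurs in step

$$\frac{2k-z}{r}+\Big\lceil-\frac{g_i}{\delta}-\frac{H_0}{r}\Big\rceil .$$

On $\Omega$ no step mixes two peaks, so the sequence of bursts depends on $f$ and $r$ only through $\delta$. For example, at $V=10^6$ the choices $(f,r)=(0.1,0.008)$ and $(0.01,0.0008)$ give the same burst statistics, outside an event of probability below $10^{-16}$.

## IV. The structure of bursts and avalanches

### A. Composition and shape of bursts on the outer flanks

We now allow any $f>0$. A step is *outer* if $H_n\le-z$ (left flank) or $H_{n-1}\ge z$ (right flank), and *inner* otherwise. Set

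$$u=\frac{-z-H_n}{f},\quad\gamma_i=g_i\qquad\text{for left and inner steps},$$

$$u=\frac{H_{n-1}-z}{f},\quad\gamma_i=-g_i\qquad\text{for right steps}.$$

Outer steps have $u\ge0$. Call a site *free* if $\gamma_i>u$, and *new* if $u<\gamma_i<u+\delta$. The expected number of new sites is

$$\lambda(u)=V\,[Q(u)-Q(u+\delta)].$$

Let $X$ count the new sites that have no free neighbour. We abbreviate $Q=Q(u)$ and $\lambda=\lambda(u)$.

**Lemma 5.** *Fix the position of the grid.*

*(i) In every step, $S_n\ge X$, and*

$$\mathbb EX=\lambda(1-Q)^z,\qquad \Pr\big(S_n\le\tfrac12\mathbb EX\big)\le C/\mathbb EX .$$

*(ii) In an outer step, outside an event of probability at most $z(z+1)\lambda Q$ determined by the fields, the burst consists of one flip of each new site, and these sites do not interact.*

*(iii) In an outer step with $Q\le1/(2z^2B)$, we have $\mathbb E(S_n-X)\le C\lambda Q$. Consequently $\mathbb ES_n\le C\lambda$, and $S_n/\lambda\to1$ in probability if $\lambda\to\infty$ and $Q\to0$.*

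*Proof.* In a left or inner step, sites that are not free have level $0$ and stay down. In a right step they have level $z+1$ already at $H_{n-1}$, and stay up. The connected clusters of free sites therefore evolve independently.

An isolated free site has $N_i=0$ in the first case and $N_i=z$ in the second. By (3), it flips exactly once if it is new, and otherwise not at all. This gives $S_n\ge X$ and the formula for $\mathbb EX$. The indicators that make up $X$ are independent at graph distance greater than $2$, so $\operatorname{Var}X\le(z^2+1)\mathbb EX$. Chebyshev's inequality completes (i).

A cluster was stable before the step, so it stays inactive unless one of its sites is promoted. In an outer step, promotion means $\gamma_i\in(u+2k/f,\;u+2k/f+\delta)$ for some $k\in\{0,\dots,z\}$. Since $u\ge0$ and $\rho$ is nonincreasing, this has probability at most $(z+1)\lambda/V$. The probability that some promoted site has a free neighbour is thus at most $z(z+1)\lambda Q$. This proves (ii).

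At most $z^{2m}$ connected sets of $m$ sites contain a given site, as one sees by walking around a spanning tree. By Lemma 2,

$$\mathbb E(S_n-X)\le(z+1)\lambda\sum_{m\ge2}z^{2m}Q^{m-1}B^m\le C\lambda Q .$$

Together with the mean and variance of $X$, this proves (iii). ∎

In case (ii), each of the $S$ spins flips at an independent geometric time. The mean number of flips in sweep $t$ and the duration $T$ therefore satisfy

$$\langle n_t\rangle=Sp(1-p)^{t-1},\qquad \Pr(T\le t)=\big[1-(1-p)^t\big]^S .\tag{6}$$

For Gaussian fields and $u\ge1$, we have $Q(u+\delta)\le e^{-\delta}Q(u)$, which gives $Q\le\lambda/S_*$. So (6) holds with high probability whenever $\lambda\ll\sqrt{S_*}$. These bursts rise in one sweep and decay geometrically. Their duration is $T=\ln S/|\ln(1-p)|+O(1)$, so size and duration are not related by a power law.

### B. Scale invariance of the burst sizes

Let $S_*\to\infty$ with $d$ and $p$ fixed. The step $r$ may be fixed or may depend on $V$. We consider two kinds of size bins:

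- $I=\{S\}$ for a fixed integer $S\ge1$, with weight $w=1/S$;
- $I=[S,\Lambda S)$ with $\Lambda>1$ fixed, $S\to\infty$ and $S/S_*\to0$, with weight $w=\ln\Lambda$.

Define

$$P_*(I)=\frac{w}{2\sqrt{\ln S_*\,\ln(S_*/S)}} .\tag{7}$$

**Theorem 2.** *Let the fields be Gaussian.*

*(a) For every fixed $f>0$, we have $P(I)/P_*(I)\to1$ and $K\sim(2/\delta)\sqrt{2\ln S_*}$.*

*(b) If $f$ depends on $V$ in any way, including $f\to0$, then $\liminf P(I)/P_*(I)\ge1/(z+1)$.*

*Proof.* We count the outer bursts in $I$, then all bursts, then the inner bursts in $I$.

*Outer bursts.* For $u\ge0$,

$$\lambda(u)=\frac{S_*}{\delta}\int_0^\delta e^{-(u+v)^2/2}\,dv .$$

It follows that

$$S_*e^{-(u+1)^2/2}\le\lambda(u)\le S_*e^{-u^2/2},\qquad u\le-\frac{\lambda'(u)}{\lambda(u)}\le u+1 .$$

Define $u_S$ by $\lambda(u_S)=S$. The first pair of bounds gives $u_S\sim\sqrt{2\ln(S_*/S)}\to\infty$.

Put $u=u_S+y/u_S$. Integrating the second pair shows that $\lambda/S\to e^{-y}$ for fixed $y$, and that

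$$\lambda\le Se^{-y}\quad(y\ge0),\qquad \lambda\ge Se^{|y|/2}\quad(-u_S^2\le y\le0).\tag{8}$$

Because $H_0$ is uniform, each flank contributes to $\mathcal N(I)$ the amount

$$\frac1\delta\int_0^\infty\Pr(S_n\in I\mid u)\,du=\frac1{\delta u_S}\int_{-u_S^2}^\infty\Pr(S_n\in I\mid y)\,dy .$$

For $y\ge0$, Lemma 5(iii), Markov's inequality and (8) bound the integrand by $Ce^{-y}$. For $y<0$ we have $Q\le1/2$, so $\mathbb EX\ge2^{-z}Se^{|y|/2}$. Once $|y|$ exceeds a constant, $I$ lies below $\frac12\mathbb EX$, and Lemma 5(i) bounds the integrand by $Ce^{-|y|/2}$. Dominated convergence therefore applies.

For $I=[S,\Lambda S)$, Lemma 5(iii) shows that the integrand tends almost everywhere to the indicator of $-\ln\Lambda<y<0$. The integral tends to $\ln\Lambda$.

For $I=\{S\}$, Lemma 5(ii) shows that $S_n$ equals the binomial number of new sites with probability tending to one. It is thus asymptotically Poisson with mean $\mu=Se^{-y}$, and the integral tends to

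$$\int_0^\infty\frac{e^{-\mu}\mu^S}{S!}\,\frac{d\mu}{\mu}=\frac1S .$$

Adding the two flanks gives, uniformly in $f$,

$$\mathcal N_{\rm out}(I)\sim\frac{2w}{\delta\sqrt{2\ln(S_*/S)}} .\tag{9}$$

*All bursts.* Use (8) with $S=1$. An outer step with $u<u_1$ is empty with probability at most $Ce^{-|y|/2}$, by Lemma 5(i). An outer step with $u>u_1$ contains a promotion with probability at most $(z+1)e^{-y}$. The expected number of outer bursts is therefore

$$K_{\rm out}\sim 2u_1/\delta\sim(2/\delta)\sqrt{2\ln S_*}.$$

The expected number of inner steps is $2z/r+1\le(2z/f+1)/\delta$. Hence $K\sim K_{\rm out}$ when $f$ is fixed.

For arbitrary $f$, note that every burst needs a promotion. For each of the $z+1$ target levels, the expected number of steps containing a promotion to that level is at most

$$\frac1\delta\int_{-\infty}^\infty\min\{1,\lambda(u)\}\,du\sim\frac{2u_1}{\delta}.$$

Here we used (8) and the symmetry $\lambda(-\delta-u)=\lambda(u)$. So $K\le(z+1+o(1))K_{\rm out}$. Dividing (9) by this bound proves (b).

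*Inner bursts.* Fix $f$ and put $D=2z/f+1$. Every inner step has $-D\le u\le0$, so

$$\mathbb EX\ge c_fS_*,\qquad c_f=e^{-D^2/2}Q(D)^z>0 .$$

Since $S/S_*\to0$, Lemma 5(i) shows that the inner steps contribute at most $CD/(\delta c_fS_*)$ to $\mathcal N(I)$. This is negligible compared with (9). Dividing (9) by $K$ proves (a). ∎

Summing (7) over bins gives, at fixed $f$,

$$P\big([S_*^{\,a},\infty)\big)\longrightarrow\sqrt{1-a},\qquad0<a<1 .$$

The law thus accounts for asymptotically all bursts.

Part (b) fixes the exponent however fast the disorder vanishes. For $S=S_*^{\,a}$, it puts the bin probability between $c/\ln S_*$ and $1$. A law $S^{-\tau}$ on $[1,S_*]$ with $\tau\ne1$ would instead give that bin a probability decaying as a power of $S_*$.

The expression in (7) contains neither the dimension nor the coupling. The same argument gives it for independent spins, where $S_n$ is just the number of spins whose threshold falls in step $n$. It does depend on the field distribution.

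**Theorem 3.** *Suppose $\rho(g)\sim A|g|^{-\nu}$ at infinity, with $\nu>1$, and fix any $f>0$. If $S\to\infty$ and $V\delta/S\to\infty$, then*

$$\mathcal N([S,\infty))\sim\frac2\delta\left(\frac{AV\delta}{S}\right)^{1/\nu}.$$

*The size exponent is therefore $\tau=1+1/\nu$.*

*Proof.* Put $v=(AV\delta/S)^{1/\nu}\to\infty$ and $u=vy$. Then $\lambda/S\to y^{-\nu}$ for each $y>0$. By Lemma 5(iii), the probability that an outer step has $S_n\ge S$ tends to $1$ for $y<1$ and to $0$ for $y>1$. For $y>1$ it is at most $Cy^{-\nu}$, which is integrable.

By dominated convergence, each flank contributes $(1+o(1))v/\delta$. The inner steps contribute at most $(2z/f+1)/\delta$, which is negligible. ∎

### C. Single avalanches

Now let $r\to0$ at fixed $V$, so that each step contains at most one promotion. We call the resulting bursts *single avalanches*.

**Theorem 4.** *For every continuous field distribution, the following hold.*

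*(i) The avalanches and stable states do not depend on $p$. If $\max_i h_i-\min_i h_i<2$, they depend only on the ranking of the fields, and hence not on $f$.*

*(ii) A branch contains at most $(z+1)V$ flips, and the sample-averaged distribution obeys*

$$\langle S\rangle\le\frac{(z+1)^2}{2},\qquad P([S,\infty))\le\frac{(z+1)^2}{2S}.\tag{10}$$

*Proof.* A promotion can destabilise only the promoted site, and only if it is down. Suppose that site is even; the odd case is symmetric. We claim that throughout the avalanche even spins flip only up and odd spins only down.

As long as this has been so, $N_i$ has not increased at any even site and has not decreased at any odd site. By (3), even up spins and odd down spins are then stable. This proves the claim by induction on the sweeps.

The final state is now unique by the usual monotonicity argument [1]. Compare two runs, and consider the earliest flip in the first that is absent from the second. All preceding flips occur in the second run, and additional flips only favour this one. The spin is therefore unstable at the end of the second run, a contradiction.

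If the fields span less than $2$, the promotions occur level by level, each time in decreasing order of $h_i$. This completes (i).

By the claim, Lemma 1 applies to every sweep. A promotion changes $E$ by $-\eta_i\le0$. Initially $E=0$, and finally

$$E=\tfrac z2V-\left(z+\tfrac12\right)V=-\tfrac12(z+1)V .$$

Each flip lowers $E$ by at least $1/2$, so there are at most $(z+1)V$ flips.

If $h_i$ exceeds all neighbouring fields, site $i$ flips at its first promotion, because its neighbours still have level $0$. If $h_i$ is below all neighbouring fields, it flips at its last promotion, because its neighbours already have level $z+1$. Each case has probability $1/(z+1)$. The expected number of avalanches is therefore at least $2V/(z+1)$. Division and Markov's inequality give (10). ∎

In three dimensions, $\langle S\rangle\le24.5$ for every system size and disorder. This excludes any power law with $\tau\le2$ and a diverging cut-off for single avalanches. For finite steps, by contrast, every spin flips at least once, so the mean burst size is at least $V/K\ge cS_*/\sqrt{\ln S_*}$.

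## V. Summary and discussion

We have analysed the stepwise reversal of the random-field Ising antiferromagnet in any dimension, with the following results.

- *All $2d+1$ peaks are present at weak disorder.* Each changes a positive fraction of the spins, because droplets survive to every plateau and cannot remain unchanged between two of them.

- *The burst-size law is exactly (7) in the thermodynamic limit.* Its exponent is one for every Gaussian width, and remains one when the width tends to zero.

- *The exponent reflects the drive and the field distribution.* At fixed disorder, bursts with $S\ll S_*$ asymptotically count isolated spins that cross their thresholds in the same step. Power-law fields of arbitrarily small width give any $\tau\in(1,2)$.

- *Single avalanches have bounded mean size.* The exponent one therefore does not signal SOC in this model.

Our formulas also suggest a reading of the fits in Ref. [4]. The density in (9) is

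$$\frac{2}{\delta S_*}\,F(S/S_*),\qquad F(y)=\frac{1}{y\sqrt{2\ln(1/y)}} ,$$

which collapses on one size scale without a critical disorder. Its local slope, $1-1/[2\ln(S_*/S)]$, falls from near $1$ to $0.8$ at $S\approx S_*/12$. These are the two slopes fitted there. This comparison is only qualitative. The corrections to Theorem 2(a) decay logarithmically, and inner steps are still numerous at $V=10^6$.

Several questions remain open. We have not determined the cut-off at $S\approx S_*$, and when $f\to0$ with $V$ we have only the bound of Theorem 2(b). Theorem 1 counts changed spins and does not give the net height of a magnetisation step. Theorem 4 allows a single-avalanche tail with exponent above two, so it does not exclude a critical point of that kind.

In conclusion, the exponent one found in Ref. [4] is an exact property of the stepwise driven model, and it arises from the Gaussian tail of the fields. Reducing $r$ until single avalanches are resolved must remove it, and changing the tail must change it.

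## References

[1] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70**, 3347 (1993).

[2] P. Shukla, R. Roy and E. Ray, Physica A **275**, 380 (2000); **276**, 365 (2000).

[3] L. Kurbah and P. Shukla, Phys. Rev. E **83**, 061136 (2011); arXiv:1104.0586.

[4] B. Tadić, *Antiferromagnetic Barkhausen noise induced by weak random-field disorder*, arXiv:2602.14713 (2026).

[5] F. Pázmándi, G. Zaránd and G. T. Zimányi, Phys. Rev. Lett. **83**, 1034 (1999).

[6] R. A. White and K. A. Dahmen, Phys. Rev. Lett. **91**, 085702 (2003).

[7] F.-J. Pérez-Reche, B. Tadić, L. Mañosa, A. Planes and E. Vives, Phys. Rev. Lett. **93**, 195701 (2004).

[8] M. E. J. Newman, Contemp. Phys. **46**, 323 (2005).

[9] P. I. Hurtado, J. Marro and P. L. Garrido, arXiv:cond-mat/0404477.

[10] J. Touboul and A. Destexhe, Phys. Rev. E **95**, 012413 (2017).

[11] V. Priesemann and O. Shriki, PLoS Comput. Biol. **14**, e1006081 (2018).

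[12] E. Goles-Chacc, F. Fogelman-Soulié and D. Pellegrin, Discrete Appl. Math. **12**, 261 (1985).

[13] S. Nanda, C. M. Newman and D. L. Stein, in *On Dobrushin's Way*, Amer. Math. Soc. Transl. Ser. 2 **198**, 183 (2000).
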